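\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\gg{\mathfrak{g}}
\def\gh{\mathfrak{h}}
\def\gk{\mathfrak{k}}
\def\gl{\mathfrak{l}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\gr{\mathfrak{r}}
\def\gs{\mathfrak{s}}
\def\gu{\mathfrak{u}}
\def\gw{\mathfrak{w}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\Ad{\mathrm{Ad}}
\def\Ind{\mathrm{Ind}}
\def\pf{\noindent {\bf Proof.} }
\def\epf{\hfill $\square$\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

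\title{Spherical Functions on Commutative Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolf parameterized the spherical functions on euclidean space
$(\R^n\rtimes K)/K$ by the affine variety $\C^n//K_\C$, and the positive
definite ones by $\R^n/K$. We extend both results. For every connected
commutative space $G/K$ with $G$ real linear algebraic, we identify the space
of all spherical functions with a disjoint union of affine varieties. It is the
entire spectrum of the algebra of invariant differential operators just when
$K$ is maximal compact. When $G$ is the semidirect product of a simply
connected nilpotent group and a compact group, coadjoint orbits embed the
positive definite spherical functions as a closed subset of $\gk^\perp/K$. This
proves the conjecture of Benson and Ratcliff for all nilpotent Gelfand pairs.
No classification is used.
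\end{abstract}

\section{Introduction} \label{sec1}

On a commutative space $X = G/K$ the invariant differential operators form a
commutative algebra $\cD(G,K)$, and harmonic analysis is built from its
normalized $K$--invariant eigenfunctions, the spherical functions. Wolf
\cite{W1} determined them when $G = \R^n \rtimes K$ with $K$ any closed
subgroup of $O(n)$. His result has a complex part and a real part. The space
$S(G,K)$ of all spherical functions is homeomorphic to the variety
$\C^n//K_\C$ of characters of $\cD(G,K)$, and the subspace $P(G,K)$ of positive
definite ones is homeomorphic to the orbit space $\R^n/K$.

Later work has mostly concerned bounded spherical functions. Ferrari Ruffino
\cite{FR} showed for Gelfand pairs of Lie groups that these embed as a closed
subset of the variety of characters. That does not say which characters belong
to unbounded spherical functions, or how such functions converge. Answers are
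known where there are explicit formulae, for example on symmetric spaces of
noncompact type by Harish-Chandra's integral \cite[Ch.~IV]{He}, and on the
Heisenberg group with $K = U(n)$ \cite{ADR1}.

For the real part, Benson and Ratcliff \cite{BR1} replaced $\R^n$ by a simply
connected nilpotent group $N$. They used the orbit method to define an
injection $P(G,K) \to \gn^*/K$ and conjectured that it is a homeomorphism onto
its image. They proved this for free two--step groups \cite{BR1}, for
Heisenberg groups \cite{BR2}, \cite{BR3}, and then, going through Vinberg's
classification, whenever $K$ is irreducible on $\gn/[\gn,\gn]$ \cite{BR4}.
Friedlander et al.\ \cite{Fr} treated the nondegenerate pairs whose generic
$K$--orbits in the center have codimension one. There is also an orbit
description of the whole unitary dual of $U(n)\ltimes H_n$ \cite{EGL}. As far
as we know the general conjecture has remained open.

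In this paper we extend the complex part to all connected commutative spaces of
real linear algebraic groups, and the real part to all of those with
$G = N \rtimes U$ and $U$ compact. The main results are Theorem \ref{complex},
which parameterizes $S(G,K)$, Theorem \ref{real}, which parameterizes $P(G,K)$,
and Theorem \ref{nil}, which specializes them to nilmanifolds and contains the
Benson--Ratcliff conjecture. The idea in the real part is to replace a spherical
function by a bounded eigenfunction all of whose powers are eigenfunctions. Its
$K$--average is the spherical function, its differential gives the orbit, and
the class of such functions is closed under limits.

\section{Background on Spherical Functions} \label{sec2}

Throughout, $G$ is a Lie group, $K$ is a compact subgroup, and $X = G/K$ is
connected, with base point $o$. The groups themselves may be disconnected. We
assume that $(G,K)$ is a Gelfand pair: the compactly supported
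bi--$K$--invariant measures on $G$ commute under convolution. The facts in this
section are in \cite{He} and \cite{W2}.

The complex enveloping algebra $\cU = \cU(\gg)$ acts on $C^\infty(G)$ by left
invariant operators. Write $B^\natural$ for the $\Ad(K)$--average of
$B \in \cU$. The algebra $\cD(G,K) = \cU^K/(\cU^K \cap \cU\gk)$ is commutative.
Principal symbols identify its associated graded algebra with the
$K$--invariant polynomials on $\gk^\perp = T_o^*X \subset \gg^*$. So $\cD(G,K)$
is a finitely generated integral domain, and its characters form an irreducible
affine variety $\Sigma$. We give $\Sigma$ its classical topology, and we also
view its points as characters of $\cU^K$.

A {\em joint eigenfunction} is a nonzero $f \in C^\infty(X)$ with
$Df = \chi(D)f$ for some $\chi \in \Sigma$ and all $D \in \cD(G,K)$. It is real
analytic, because $\cD(G,K)$ contains the (nonnegative) Laplacian $\Delta$ of an
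invariant metric. Its translates $f^g(p) = f(gp)$ have the same eigenvalue. The
spherical functions are the $K$--invariant joint eigenfunctions with
$\varphi(o) = 1$, and $\varphi$ is determined by its eigenvalue $\chi_\varphi$.
By translating, normalizing and averaging, one sees that every joint
eigenfunction shares its eigenvalue with exactly one spherical function.

We give $S(G,K)$ the topology of locally uniform convergence. The map
$\varphi \mapsto \chi_\varphi$ is continuous, even for the weak topology of
\cite{W1}, since $\chi_\varphi(D)\int f\varphi = \int (D^tf)\varphi$ for
$f \in C_c^\infty(K\backslash G/K)$.

The elements of $P(G,K)$ correspond bijectively to the classes of irreducible
unitary representations $\rho$ that have a $K$--fixed unit vector $v$, by
$\varphi(g) = \langle \rho(g)v,v\rangle$. The vector $v$ is smooth, is unique up
to a scalar, and satisfies $d\rho(D)v = \chi_\varphi(D)v$.

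\section{Background on Commutative Spaces} \label{sec3}

From now on $G$ is {\em algebraic}, meaning that it is open in the group of real
points of a linear algebraic group over $\R$. Choose a maximal compact subgroup
$U \supset K$. Then $G = N \rtimes L$, where $N$ is the unipotent radical and
$L \supset U$ is reductive. Let $\gl = \gu + \gp$ be the Cartan decomposition
and $L = N^+AU$ an Iwasawa decomposition. Since $X$ is connected, so is
$M = U/K$. The pairs $(U,K)$ and $(NK,K)$ are Gelfand pairs, because their
measure algebras are contained in that of $(G,K)$.

The next lemma is due to Vinberg \cite{Vi} and to Benson, Jenkins and Ratcliff
\cite{BJR}.

\begin{lemma} \label{structure}
The groups $L$ and $K$ have the same orbits on $\gn$. Further, $[\gp,\gn] = 0$
and $[\gn,[\gn,\gn]] = 0$.
\end{lemma}

\pf Let $l \in L$ and $x \in N$. Comparing supports of convolutions gives
$KlKxK = KxKlK$, so $lx = k_1xk_2lk_3$ with $k_i \in K$. The $N$--components
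give $lxl^{-1} = k_1xk_1^{-1}$. In particular the $L$--orbits on $\gn$ are
bounded. Elements of $\gp$ act diagonalizably with real eigenvalues, so they act
by zero. The last assertion is \cite[Theorem A]{BJR} for the pair $(NK,K)$.
\epf

Let $\gs$ be the sum of the noncompact simple ideals of $\gl$. It is generated
by $\gs \cap \gp$, so it centralizes $\gn$, and $\gg = \gs \oplus \gg'$ is a
direct sum of ideals. The group $R = N \times A$ is simply connected and at most
two--step nilpotent. It normalizes $N^+$, and multiplication is an analytic
diffeomorphism
\begin{equation} \label{iwasawa}
N^+ \times R \times U \to G.
\end{equation}

\section{General Spherical Functions on Commutative Spaces} \label{sec4}

Our substitute for the euclidean exponentials comes from the following lemma.
Its proof adapts the classical method of division with weighted norms,
associated with Riquier, Grauert and Hironaka, to the enveloping algebra.

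\begin{lemma} \label{solution}
Let $R$ be a simply connected nilpotent Lie group of step at most two, and let
$Q \ne 0$ be a finitely generated $\cU(\gr)$--module. Then there is a nonzero
$\cU(\gr)$--homomorphism from $Q$ to the space $C^\omega(R)$ of real analytic
functions.
\end{lemma}

\pf Passing to a simple quotient, we may assume $Q = \cU(\gr)/\cI$ with $\cI$ a
proper left ideal. We need $0 \ne f \in C^\omega(R)$ with $\cI f = 0$.

Choose a basis $Y_1,\dots,Y_n$ of $\gr$ such that $Y_{m+1},\dots,Y_n$ span the
center, and write $Y^a = Y_1^{a_1}\cdots Y_n^{a_n}$. Put
$\ell(a) = a_1 + \dots + a_m$, and order $\Z^n$ lexicographically by
$(\ell(a),a_1,\dots,a_n)$. This order is translation invariant and it well
orders $\N^n$. We have
\begin{equation} \label{commute}
Y^bY_i = Y^{b+e_i} + \sum_{i<j\leqq m} b_j\,Y^{b-e_j}[Y_j,Y_i].
\end{equation}
Each correction term lowers $\ell$ by $2$ and has coefficient $O(\ell(b))$. So
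the set $\Lambda$ of leading exponents of nonzero elements of $\cI$ satisfies
$\Lambda + \N^n \subset \Lambda$. Also $0 \notin \Lambda$, and the $Y^a$ with
$a \notin \Lambda$ form a basis of $Q$. Define a linear functional $\theta$ on
$\cU(\gr)$ by $\theta(\cI) = 0$, $\theta(1) = 1$, and $\theta(Y^a) = 0$ for the
other $a \notin \Lambda$.

By Dickson's lemma $\Lambda$ is a finite union of sets $c_j + \N^n$. Choose
$B_j \in \cI$ with leading term $Y^{c_j}$. If $a = b + c_j \in \Lambda$, then
iteration of (\ref{commute}) gives
\begin{equation} \label{division}
Y^bB_j = Y^a + \sum_{d\in\Gamma}\gamma_{a,d}\,Y^{a-d}
\quad\text{with}\quad |\gamma_{a,d}| \leqq C(1+\ell(a))^{\ell(d)/2}.
\end{equation}
Here $\Gamma$ is a finite set of positive elements of $\Z^n$, both $\Gamma$ and
$C$ are independent of $a$, and only terms with $a - d \in \N^n$ occur. Choose a
linear form $\omega$ on $\R^n$ that is positive on $\Gamma$, for example
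$\omega(d) = T^n\ell(d) + T^{n-1}d_1 + \dots + d_n$ with $T$ large. Set
$w(a) = e^{s\omega(a)}\sqrt{\ell(a)!}$. For fixed $q \geqq 0$ the numbers
$(1+p)^q(p-q)!/p!$ with $p \geqq q$ are bounded. Hence, for $s$ large,
$$
\sum_{d\in\Gamma}|\gamma_{a,d}|\,\frac{w(a-d)}{w(a)}
\leqq C'\sum_{d\in\Gamma}e^{-s\omega(d)} \leqq 1
\quad\text{for all } a \in \Lambda.
$$
Since $\theta$ annihilates (\ref{division}), induction along the order gives
$|\theta(Y^a)| \leqq w(a)$ for all $a \in \N^n$. As
$\ell(a)! \leqq n^{\ell(a)}a!$, the series
$$
f(\exp t_1Y_1\cdots\exp t_nY_n) = \sum_a \theta(Y^a)\,t^a/a!
$$
converges everywhere. By construction $(Bf)(1) = \theta(B)$ for
$B \in \cU(\gr)$. Thus $f(1) = 1$. If $B \in \cI$ then all derivatives of $Bf$
vanish at $1$, so $Bf = 0$.
\epf

Let $\widehat{U}_K$ be the set of classes of irreducible representations
$(\tau,V_\tau)$ of $U$ that have a $K$--fixed unit vector $v_\tau$. For
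$\tau \in \widehat{U}_K$ define
\begin{equation} \label{sigmatau}
\begin{aligned}
E_\tau &= \cU\otimes_{\cU(\gu)}V_\tau, \qquad
\cJ_\tau = \{D \in \cU^K \mid D\otimes v_\tau = 0\},\\
\Sigma_\tau &= \{\chi\in\Sigma \mid \chi(\cJ_\tau) = 0\}.
\end{aligned}
\end{equation}
Here $\cJ_\tau$ is the inverse image of a proper ideal of $\cD(G,K)$, so
$\Sigma_\tau$ is a nonempty closed subvariety of $\Sigma$, possibly reducible.
On $\cU(\gu)^K$ every $\chi \in \Sigma_\tau$ agrees with the eigenvalue of the
$(U,K)$--spherical function of $\tau$. So the $\Sigma_\tau$ are disjoint. They
form a locally finite family, because only finitely many $\tau$ have Casimir
eigenvalue in a given bounded set.

\begin{proposition} \label{image}
A character $\chi \in \Sigma$ is the eigenvalue of a spherical function if and
only if it lies in some $\Sigma_\tau$.
\end{proposition}

\pf Let $\varphi$ be spherical. Then $\varphi|_U$ is the spherical function of
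some $\tau \in \widehat{U}_K$. For each $g$ the function
$u \mapsto \varphi(gu)$ on $M$ has the same $\cU(\gu)^K$--eigenvalue, so it is of
the form $\langle\tau(u)v_\tau,w_g\rangle$. Hence the right $U$--translates of
$\varphi$ span a copy of $V_\tau$, and there is a $\cU$--homomorphism
$E_\tau \to C^\infty(G)$ that sends $1\otimes v_\tau$ to $\varphi$. Thus
$\cJ_\tau\varphi = 0$ and $\chi_\varphi \in \Sigma_\tau$.

Conversely let $\chi \in \Sigma_\tau$. Since $M$ is connected,
$e = 1\otimes v_\tau$ generates $E_\tau$. Put $E = E_\tau/\cU(\ker\chi)e$. If
$E = 0$, then $e = \sum B_jD_je$ with $D_j \in \ker\chi \subset \cU^K$. Averaging
over $K$ gives $1 - \sum B_j^\natural D_j \in \cJ_\tau$, contrary to
$\chi(\cJ_\tau) = 0$. So $E \ne 0$.

Next we show that $E \ne \gn^+E$. We use two theorems about $(\gs,U_s)$--modules,
where $U_s = \exp(\gu\cap\gs)$; see \cite[Chs.~3, 4]{Wa}. By Harish-Chandra, a
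finitely generated one with an infinitesimal character is admissible and of
finite length. By Casselman, a simple one $V$ satisfies $V \ne \gn^+V$. Let $E'$
be a simple quotient of the cyclic $\cU$--module $E$. It is an
$(\gs,U_s)$--module, and the center of $\cU(\gs)$, being central in $\cU$, acts
on it by scalars. So $E'$ contains a simple $\gs$--submodule $V$. Then
$E' = \cU(\gg')V$ is a direct sum of copies of $V$. Hence $E' \ne \gn^+E'$, and
so $E \ne \gn^+E$.

By (\ref{iwasawa}) the nonzero $\cU(\gr)$--module $E/\gn^+E$ is generated by the
image of $V_\tau$. Lemma \ref{solution} gives a $\cU(\gr)$--homomorphism
$T: E \to C^\omega(R)$ that vanishes on $\gn^+E$ but not on the image of
$V_\tau$. Define
$$
f(nxu) = T(1\otimes\tau(u)v_\tau)(x) \qquad (n \in N^+,\ x \in R,\ u \in U).
$$
This function is nonzero, analytic and right $K$--invariant. We have
$(Bf)(1) = T(Be)(1)$ for $B \in \cU(\gn^+)\cU(\gr)\cU(\gu) = \cU$. Apply this to
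$B(D-\chi(D))$ with $D \in \cU^K$. It shows that $Df - \chi(D)f$ vanishes to
infinite order at $o$, hence on all of $X$. So $f$ is a joint eigenfunction with
eigenvalue $\chi$, and there is a spherical function with that eigenvalue.
\epf

Write $\varphi_\chi$ for the spherical function with eigenvalue $\chi$. It need
not be bounded, so the compactness argument of \cite{FR} does not apply. We use
instead the standard tools for separately analytic functions; see \cite{Kl}.

\begin{proposition} \label{continuity}
The function $\varphi_\chi(g)$ is continuous on $\Sigma_\tau \times G$.
\end{proposition}

\pf Let $\gamma(t) = \exp\sum t_jY_j$ for a basis $\{Y_j\}$ of $\gg$, and let
$\sum_\beta a_\beta(g,\chi)t^\beta$ be the Taylor series of
$\varphi_\chi(g\gamma(t))$. We first show that these series all converge on one
polydisc $|t_j| < r$. Harmonic functions $f$ on $X\times\R$ are analytic and form
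a Fr\'echet space. That space is the union, over $q \in \N$, of the closed convex
balanced sets on which the Taylor coefficients of $f(\gamma(t)o,0)$ are bounded
by $q^{1+|\beta|}$. By Baire's theorem one of these sets is a neighborhood of
$0$, and this gives a common radius $r$. It applies to the harmonic functions
$(p,s) \mapsto \varphi_\chi(gp)e^{s\sqrt{\chi(\Delta)}}$. Shrink $r$ so that
$\gamma$ is a chart for real $|t_j| < r$.

It is enough to work on one irreducible component $\Sigma'$ of $\Sigma_\tau$.
Call a function on $\Sigma'$ holomorphic if it is continuous, and holomorphic at
the smooth points. Noether normalization gives a finite branched cover
$\pi: \Sigma' \to \C^d$. If $a$ is holomorphic then
$a^*(z) = \max_{\pi(\chi)=z}|a(\chi)|$ is continuous and $\log a^*$ is
plurisubharmonic (or identically $-\infty$). For $\beta \ne 0$ put
$u_\beta = |\beta|^{-1}\log a_\beta(g,\cdot)^*$. Then
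$\limsup_\beta u_\beta \leqq -\log r$ pointwise. Call $g$ {\em good} if the
$a_\beta(g,\cdot)$ are holomorphic and the $u_\beta$ are locally uniformly bounded
above.

If $g$ is good, Hartogs' lemma makes the bound on $\limsup u_\beta$ uniform on
compact sets. So the Taylor series converges locally uniformly on
$\Sigma'\times\{|t_j|<r\}$. By Cauchy's formula $g\gamma(t)$ is then good for all
real $t$ with $|t_j| < r$. These $\gamma(t)$ generate $G^0$, and $G = G^0K$, so
it remains to prove that $1$ is good.

We have $a_\beta(1,\chi) = \chi(B_\beta^\natural)$ with $B_\beta \in \cU$ of order
at most $|\beta|$. Take generators $D_i$ of $\cD(G,K)$ whose symbols generate the
graded algebra. Then $a_\beta(1,\chi)$ is a polynomial of degree at most $|\beta|$
in the $\chi(D_i)$. As $\pi$ is finite, $|\chi(D_i)| \leqq C(1+|\pi(\chi)|)^c$ for
some $c$. Thus $u_\beta(z) \leqq c\log(1+|z|) + C_\beta$. The closed sets
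$\{z \mid u_\beta(z) \leqq q \text{ for all } \beta\}$, $q \in \N$, cover $\C^d$,
so one of them contains a ball $|z - z_0| \leqq \varepsilon$. The maximum
principle on complex lines through $z_0$ now gives
$u_\beta(z) \leqq q + c\log^+(|z-z_0|/\varepsilon)$ for all $\beta$ and $z$.
\epf

\begin{theorem} \label{complex}
Let $G/K$ be a connected commutative space with $G$ algebraic. Then
$\varphi \mapsto \chi_\varphi$ is a homeomorphism of $S(G,K)$ onto the disjoint
union of the affine varieties $\Sigma_\tau$, $\tau \in \widehat{U}_K$, of
{\rm (\ref{sigmatau})}. That union is closed in $\Sigma$, and it is all of
$\Sigma$ if and only if $K$ is a maximal compact subgroup of $G$.
\end{theorem}

\pf The $\Sigma_\tau$ are closed, disjoint and locally finite, so their union is
closed, and Propositions \ref{image} and \ref{continuity} give the homeomorphism.
If $K = U$ then $\tau$ is trivial, $\cJ_\tau = \cU^K\cap\cU\gk$, and
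$\Sigma_\tau = \Sigma$. If $K \ne U$ there is more than one $\tau$. Then the union
is disconnected, while $\Sigma$ is connected.
\epf

\section{Positive Definite Spherical Functions on Commutative Spaces} \label{sec5}

In this section $G = N \rtimes U$ with $N$ simply connected nilpotent and $U$
compact. This covers every group of Section \ref{sec3} with $\gs = 0$, for one can
absorb $A$ into $N$. Here $P(G,K)$ is also the set of bounded spherical functions
\cite{BJR}, \cite{ADR2}.

Identify $N$ with $\gn$, so that $xy = x + y + \frac12[x,y]$, and identify $X$ with
$N\times M$. Fix $U$--invariant inner products on $\gn$ and $\gu$. They identify
$\gn^*$ with $\gn$ and give an invariant product metric on $X$. For
$\xi \in \gn^*$ define a skew operator $J_\xi$ by
$\langle J_\xi x,y\rangle = \xi([x,y])$. Let $\gn_\xi$ be its kernel, $\gw_\xi$ its
range, and $J_\xi = I_\xi|J_\xi|$ its polar decomposition. Thus $I_\xi$ is zero on
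$\gn_\xi$ and is an orthogonal complex structure on $\gw_\xi$. The gaussian
$$
e_\xi(x) = \exp\bigl(i\xi(x) - \tfrac14\langle|J_\xi|x,x\rangle\bigr)
$$
depends continuously on $\xi$, although $I_\xi$ does not. Let $\cF_\xi$ be the
space of smooth functions $f(x,m) = e_\xi(x)h(x,m)$ on $X$ such that
\begin{equation} \label{CR}
\partial_yh + i\,\partial_{I_\xi y}h = 0 \quad\text{for all } y \in \gn.
\end{equation}
This says that $h$ is constant along $\gn_\xi$ and holomorphic along $\gw_\xi$. A
product of $k$ elements of $\cF_\xi$ lies in $\cF_{k\xi}$. For $Y \in \gg$ write
$(\widetilde{Y}f)(p) = \frac{d}{dt}f(\exp(tY)p)|_{t=0}$, and extend this complex
linearly.

\begin{lemma} \label{fock}
Let $0 \ne f \in \cF_\xi$. Then $f^g \in \cF_{\xi\circ\Ad(g)}$ for $g \in G$. If
$|f|$ has a maximum at $p$, then $\eta(Y) = -i(\widetilde{Y}f)(p)/f(p)$ defines a
real functional $\eta \in \gg^*$, and $\eta|_\gn = \xi$.
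\end{lemma}

\pf Let $\gq_\xi$ be the complex span of the $y + iI_\xi y$, $y \in \gn$. It
contains the center of $\gn$. If $h$ is constant along the center, then
$$
\bigl(\widetilde{y} - i\xi(y)\bigr)(e_\xi h)
= e_\xi\bigl(\partial_yh + \tfrac12\langle iJ_\xi y - |J_\xi|y,\,x\rangle h\bigr),
$$
and $iJ_\xi - |J_\xi|$ vanishes on $\gq_\xi$. So $\cF_\xi$ is the solution space of
the equations $\widetilde{y}f = i\xi(y)f$, $y \in \gq_\xi$. These equations are
carried to the corresponding ones for $\xi\circ\Ad(g)$ under translation by $g$.
For $g \in U$ this is because $\Ad(g)$ is an orthogonal automorphism. For
$g \in N$ it is because $J_{\xi\circ\Ad(g)} = J_\xi$ and $\Ad(g)\gq_\xi = \gq_\xi$.

At a maximum of $|f|$ the form $df/f$ is purely imaginary, so $\eta$ is real. It
agrees with $\xi$ on $\gq_\xi$, hence on $\gn$.
\epf

The coadjoint $N$--orbit of $\xi$ is $\xi + \gw_\xi$. It has just one point that
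vanishes on $\gw_\xi$, called {\em aligned} in \cite{BR1}. Let $\xi$ be aligned and
let $H$ be its stabilizer in $U$. Lemma \ref{structure} gives $U = HK$, so
$M = H/(H\cap K)$.

The Kirillov representation $\pi_\xi$ of $N$ has the following Bargmann--Fock
model. Its space $\cH_\xi$ consists of the functions $e_\xi h$ on $N$ that satisfy
(\ref{CR}) and are square integrable over $\gw_\xi$, and $N$ acts by right
translation. It is the Hilbert sum of the spaces $e_\xi\C_d[\gw_\xi]$, where $\C_d$
denotes homogeneous holomorphic polynomials of degree $d$. The natural action of
$H$ on functions extends $\pi_\xi$ to $NH$. By Mackey's theorem the irreducible
unitary representations of $G$ are the
$$
\rho_{\xi,\sigma} = \Ind_{NH}^G(\pi_\xi\otimes\sigma),
\qquad \xi \text{ aligned},\ \sigma \in \widehat{H},
$$
and two of them are equivalent just when the pairs $(\xi,\sigma)$ are
$U$--conjugate. Let $\varphi_{\xi,\sigma}$ be the spherical function of
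$\rho_{\xi,\sigma}$, when there is one. The group $H$ acts on $\cF_\xi$ by
$u\cdot f = f^{u^{-1}}$. Let $P_{\xi,\sigma}$ be the isotypic subspace of type
$\sigma^*$.

\begin{lemma} \label{mackey}
The space $P_{\xi,\sigma}$ is nonzero if and only if $\rho_{\xi,\sigma}$ has a nonzero
$K$--fixed vector. In that case it is $H$--irreducible, its elements have the form
$e_\xi h$ with $h$ polynomial in $x$, and $\cD(G,K)$ acts on it by the eigenvalue
of $\varphi_{\xi,\sigma}$.
\end{lemma}

\pf Realize $\rho_{\xi,\sigma}$ by right translation on functions
$v: G \to \cH_\xi\otimes V_\sigma$ with $v(bg) = (\pi_\xi\otimes\sigma)(b)v(g)$ for
$b \in NH$. Since $G = NHK$, its space of $K$--fixed vectors has dimension
$\sum_d\dim(\C_d[\gw_\xi]\otimes V_\sigma)^{H\cap K}$, and this is at most $1$. By
Frobenius reciprocity the $d^{th}$ term is the multiplicity of $\sigma^*$ in
$\C_d[\gw_\xi]\otimes C^\infty(M)$. The Taylor expansion of $h$ along $\gw_\xi$ is
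$H$--equivariant, so everything follows except the eigenvalue.

Let $v \ne 0$ be $K$--fixed. It is a smooth vector valued function on $X$, and it
has the eigenvalue of $\varphi_{\xi,\sigma}$. Let $\delta$ be evaluation at $0$ on
$\cH_\xi$. Then $w \mapsto (\delta\otimes w)\circ v$ is a nonzero $H$--map
$V_\sigma^* \to \cF_\xi$. Its image is $P_{\xi,\sigma}$, which therefore has the same
eigenvalue.
\epf

Fix a maximal torus of the identity component $H^0$ and a corresponding Borel
subalgebra $\gb \subset \gh_\C$.

\begin{lemma} \label{connected}
The space $\bigoplus_\sigma P_{\xi,\sigma}$ of $H$--finite vectors in $\cF_\xi$ is
multiplicity free under $H^0$. In particular each highest weight vector in it
lies in a single $P_{\xi,\sigma}$.
\end{lemma}

\pf Suppose that $f_1, f_2$ are independent highest weight vectors of the same
weight. Analytic functions on $X$ form an integral domain. So the
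$f_1^jf_2^{k-j}$ are $k+1$ independent highest weight vectors of one weight in
$\cF_{k\xi}$. But in a multiplicity free $H$--module an $H^0$--type $\mu$ occurs at
most $[H:H^0]$ times, since $\Ind_{H^0}^H\mu$ has at most that many irreducible
summands. For large $k$ this contradicts Lemma \ref{mackey}.
\epf

Let $\cO^H(\sigma) \subset \gh^*$ be the union of the coadjoint $H^0$--orbits of the
functionals $\nu$ such that $i\nu$ is the highest weight of a constituent of
$\sigma|_{H^0}$, extended by zero on the root spaces. Note that
$\cO^H(\sigma^*) = -\cO^H(\sigma)$. The orbit method of Pukanszky and Lipsman
\cite{Li} attaches to $\rho_{\xi,\sigma}$ the coadjoint orbit
$$
\cO_{\xi,\sigma} = \Ad^*(G)\{\eta\in\gg^* \mid \eta|_\gn = \xi,\
\eta|_\gh \in \cO^H(\sigma)\}.
$$
For $x \in N$ and $Z \in \gh$ we have $\Ad(x)Z = Z - Zx - \frac12[x,Zx]$ and
$\xi(Zx) = 0$. So if $\eta|_\gn = \xi$ then
\begin{equation} \label{moment}
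\eta(\Ad(x)Z) = \eta(Z) - \tfrac12\xi([x,Zx]).
\end{equation}

\begin{lemma} \label{disjoint}
Distinct spherical functions $\varphi_{\xi,\sigma}$ have disjoint sets
$\cO_{\xi,\sigma}$.
\end{lemma}

\pf Suppose that $\cO_{\xi,\sigma}$ meets $\cO_{\xi',\sigma'}$. After conjugating
$(\xi',\sigma')$ by $U$, we have $\eta' = \eta\circ\Ad(x)$ with $x \in N$ and with
$\eta,\eta'$ as in the definition. Both $\xi$ and $\xi'$ are aligned, so
$\xi' = \xi$ and $x \in \gn_\xi$. Then $\eta'|_\gh = \eta|_\gh$ by (\ref{moment}). So
$\sigma$ and $\sigma'$ have a common $H^0$--constituent, and $\sigma = \sigma'$ by
Lemma \ref{connected}.
\epf

We now come to the main construction. Call $F \in C^\infty(X)$ a {\em peak
function} if
\begin{equation} \label{peak}
\begin{aligned}
&\text{(i) } |F| \leqq 1 \text{ and } F(o) = 1,\\
&\text{(ii) } F \in \cF_\xi \text{ for some } \xi \in \gn^*,
   \text{ not necessarily aligned, and}\\
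&\text{(iii) } F^k \text{ is a joint eigenfunction for every } k \geqq 1.
\end{aligned}
\end{equation}
A peak function determines a spherical function $\varphi_F$ and a covector
$\zeta_F \in \gk^\perp$ by
$$
\varphi_F(p) = \int_KF(up)\,du \quad\text{and}\quad dF_o = i\zeta_F.
$$
By Lemma \ref{fock} the functional $\xi$ in (ii) is $\zeta_F|_\gn$.

The next two lemmas build on earlier ideas. Maximizing the norm of a highest
weight vector is a familiar way to find values of a moment map; compare
\cite{Br}. On Heisenberg groups the resulting points are the well--adapted points
of Benson and Ratcliff, who used them to compute top terms of eigenvalues
\cite{BR2}.

\begin{lemma} \label{exist}
Let $f$ be a highest weight vector in $P_{\xi,\sigma}$. Then $|f|$ has a maximum at
some point $go$, and $F = f^g/f(go)$ is a peak function with
$\varphi_F = \varphi_{\xi,\sigma}$ and $\zeta_F \in \cO_{\xi,\sigma}$.
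\end{lemma}

\pf The function $|f|$ is constant along $\gn_\xi$ and vanishes at infinity on
$\gw_\xi\times M$, so it has a maximum. Each $f^k$ is an $H$--finite highest weight
vector in $\cF_{k\xi}$, hence a joint eigenfunction by Lemmas \ref{mackey} and
\ref{connected}. So $F$ is a peak function and $\varphi_F = \varphi_{\xi,\sigma}$.

Let $\eta$ be the functional of Lemma \ref{fock} at $go$. Then $\eta|_\gn = \xi$ and
$\zeta_F = \eta\circ\Ad(g)$. The weight of $f$ is $-i\nu$ with
$\nu \in \cO^H(\sigma)$, which means that $\widetilde{Y}f = i\nu(Y)f$ for
$Y \in \gb$. The real functionals $\eta|_\gh$ and $\nu$ agree on $\gb$, and
$\gb + \overline{\gb} = \gh_\C$, so they are equal.
\epf

\begin{lemma} \label{unique}
If $F$ is a peak function then $\varphi_F \in P(G,K)$. If $F'$ is a peak function
with $\varphi_{F'} = \varphi_F$, then $K(\zeta_{F'}) = K(\zeta_F)$.
\end{lemma}

\pf Some $N$--translate $f$ of $F$ lies in $\cF_\xi$ with $\xi$ aligned. The nonzero
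$H$--isotypic components of the joint eigenfunction $f^k \in \cF_{k\xi}$ all have
the same eigenvalue. Different spaces $P_{k\xi,\sigma}$ have different eigenvalues,
by Lemma \ref{mackey} and Mackey's theorem. So $f^k \in P_{k\xi,\sigma_k}$ for a
single $\sigma_k$. In particular $\varphi_F = \varphi_{\xi,\sigma_1} \in P(G,K)$.

We claim that $(\xi,\sigma_1)$ determines every $\sigma_k$. Totally order the weight
lattice, compatibly with addition, so that the roots of $\gb$ are positive. By
Lemma \ref{connected} the top weight space of $P_{\xi,\sigma_1}$ is a line
$\C f_0$. The $H$--translates of $f$ span $P_{\xi,\sigma_1}$, so one of them, say
$f_1$, has top component $cf_0$ with $c \ne 0$. Then $f_1^k \in P_{k\xi,\sigma_k}$
has top component $c^kf_0^k \ne 0$. So $f_0^k \in P_{k\xi,\sigma_k}$, and the claim
follows.

If $\varphi_{F'} = \varphi_F$, then by Mackey's theorem some $G$--translate of $F'$
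lies in the same space $P_{\xi,\sigma_1}$. By the claim, $F^k$ and $F'^k$ have the
same eigenvalue for every $k$. Let $p$ be a $K$--invariant polynomial on
$\gk^\perp$, homogeneous of degree $d$, and let $D \in \cD(G,K)$ have principal
symbol $p$. The eigenvalue of $D$ on $F^k$ is
$$
(DF^k)(o) = k^d\,p(i\zeta_F) + O(k^{d-1}) \qquad (k \to \infty),
$$
and similarly for $F'$. Thus $p(\zeta_F) = p(\zeta_{F'})$. These polynomials
separate the $K$--orbits.
\epf

Write $\lambda_F = (\Delta F)(o)$ for the Laplace eigenvalue of a peak function.

\begin{lemma} \label{laplace}
There is a constant $C$ such that
$|\zeta_F|^2 \leqq \lambda_F \leqq |\zeta_F|^2 + C|\zeta_F|$ for every peak function
$F$.
\end{lemma}

\pf Write $\Delta = \Delta_N + \Delta_M$, $\zeta_F = (\xi,\zeta_M)$ and
$F = e_\xi h$. At the identity $\Delta_N$ is the euclidean Laplacian of $\gn$. As a
function of $x$, $h$ is harmonic by (\ref{CR}), and at $o$ it has value $1$ and
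differential $0$. Therefore
\begin{equation} \label{trace}
(\Delta_NF)(o) = |\xi|^2 + \tfrac12\operatorname{tr}|J_\xi|,
\end{equation}
and $\operatorname{tr}|J_\xi| = O(|\xi|)$.

The algebra $\cU(\gu)^K$ acts on $N \times M$ through the second factor. So
$F(0,\cdot)$ is a peak function for the pair $(U,K)$, with covector $\zeta_M$. By
Lemmas \ref{exist} and \ref{unique} for that pair, it lies in an irreducible
$U$--module with a highest weight $i\nu$ such that $|\nu| = |\zeta_M|$. Casimir's
formula gives $(\Delta_MF)(o) = |\nu|^2 + 2\langle\nu,\varrho\rangle$, where
$i\varrho$ is half the sum of the positive roots, and
$0 \leqq \langle\nu,\varrho\rangle \leqq |\varrho|\,|\nu|$.
\epf

\begin{lemma} \label{compact}
For each $c$, the peak functions with $\lambda_F \leqq c$ form a compact subset of
$C^\infty(X)$.
\end{lemma}

\pf Let $F_n = e_{\xi_n}h_n$ be a sequence of them. Since $|F_n| \leqq 1$ and
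$\Delta F_n = \lambda_{F_n}F_n$, interior elliptic estimates give a subsequence that
converges in $C^\infty(X)$, say to $F$. Condition (i) of (\ref{peak}) passes to the
limit. So does (iii), which says that $DF^k = (DF^k)(o)\,F^k$ for all $D$ and $k$.

It remains to check (ii). Since $dF_n$ converges at $o$, the $\xi_n$ converge to
some $\xi$. So $h_n \to h = F/e_\xi$ in $C^\infty(X)$. Passing to a further
subsequence, let $I_{\xi_n} \to I$. Then $I$ is skew, $I^3 = -I$,
$I|J_\xi| = J_\xi$, and
$$
\partial_yh + i\,\partial_{Iy}h = 0 \quad\text{for all } y \in \gn.
$$
Thus $I = I_\xi$ on $\gw_\xi$, and $h$ is holomorphic along $\gw_\xi$. Being skew, $I$
preserves $\gn_\xi = \gw_\xi^\perp$. So $\gn_\xi = \ker I \oplus \gw'$, where $I$ is a
complex structure on $\gw'$. The function $h$ is constant along $\ker I$ and
holomorphic along $\gw'$. But $|h| \leqq |e_\xi|^{-1}$, and the right side is
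constant along $\gn_\xi$. By Liouville's theorem $h$ is constant along $\gw'$. Hence
$F \in \cF_\xi$.
\epf

\begin{theorem} \label{real}
Let $G/K$ be a connected commutative space with $G = N \rtimes U$, where $N$ is
simply connected nilpotent and $U \supset K$ is compact. Then
$\Psi(\varphi_F) = K(\zeta_F)$ defines a homeomorphism of $P(G,K)$ onto a closed
subset of $\gk^\perp/K$. It satisfies
$\Psi(\varphi_{\xi,\sigma}) \subset \cO_{\xi,\sigma}\cap\gk^\perp$.
\end{theorem}

\pf By Lemmas \ref{exist} and \ref{unique}, $\Psi$ is well defined on all of
$P(G,K)$ and satisfies the inclusion. It is injective by Lemma \ref{disjoint}.

Let $\cE \subset C^\infty(X)$ be the space of peak functions, and consider the
continuous maps $\alpha(F) = \varphi_F$ and $\beta(F) = K(\zeta_F)$ on $\cE$. Then
$\beta = \Psi\circ\alpha$. The eigenvalue $\lambda_F = \chi_{\varphi_F}(\Delta)$ is
bounded when $\alpha(F)$ stays in a compact set. By Lemma \ref{laplace} it is also
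bounded when $\beta(F)$ stays in a compact set. So $\alpha$ and $\beta$ are proper by
Lemma \ref{compact}. As all the spaces are metrizable, they are closed maps.

Since $\alpha$ maps onto $P(G,K)$, we have $\Psi^{-1}(B) = \alpha(\beta^{-1}(B))$ for
$B \subset \gk^\perp/K$, and $\Psi(B') = \beta(\alpha^{-1}(B'))$ for
$B' \subset P(G,K)$. Thus $\Psi$ is continuous and closed.
\epf

\section{The Nilmanifold Case} \label{sec6}

Now let $U = K$, so that $X = N$ and $\gk^\perp = \gn^*$. We recall the map of Benson
and Ratcliff from \cite{BR1}; see also \cite[\S 1]{Fr}. They show that
$\cO_{\xi,\sigma}\cap\gn^*$ is a single $K$--orbit, the {\em spherical orbit} of
$\varphi_{\xi,\sigma}$. Equivalently, it is the $K$--orbit of any point
$\xi\circ\Ad(x)$, $x \in \gw_\xi$, whose moment
$Z \mapsto -\frac12\xi([x,Zx])$ lies in $\cO^H(\sigma^*)$. The point $\zeta_F$ of Lemma
\ref{exist} meets the first description, and also the second: take
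$g = x \in \gw_\xi$ there, and note that the left side of (\ref{moment}) is
$\zeta_F(Z) = 0$. So their map is our $\Psi$, and Theorems \ref{complex} and
\ref{real} give

\begin{theorem} \label{nil}
Let $N$ be a simply connected nilpotent Lie group and $K$ a compact group of
automorphisms such that $(G,K)$ is a Gelfand pair, where $G = N\rtimes K$.

{\rm 1.} Every character of $\cD(G,K)$ is the eigenvalue of a spherical function,
and $S(G,K)$ is homeomorphic to the affine variety $\Sigma$.

{\rm 2.} The Benson--Ratcliff conjecture holds. The map that sends a bounded
spherical function to its spherical orbit is a homeomorphism onto a closed subset
of $\gn^*/K$.
\end{theorem}

If $N = \R^n$ then $\Sigma = \C^n//K_\C$, the peak functions are the unitary
characters, and $\Psi$ maps onto $\R^n/K$. That is the result of \cite{W1}. In that
case the eigenvalues of $\varphi$ are the values of the invariant polynomials on
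$\Psi(\varphi)$. In general the discrepancy is controlled by $J_\zeta$. For a
$K$--invariant polynomial $p$ on $\gn^*$, define $D_p \in \cD(G,K)$ by
$(D_pf)(x) = p(-i\partial_y)f(xy)|_{y=0}$.

\begin{proposition} \label{estimate}
Let $p$ be homogeneous of degree $d \geqq 2$. There is a constant $C_p$ such that, for
all $\varphi \in P(G,K)$ and $\zeta \in \Psi(\varphi)$,
$$
|\chi_\varphi(D_p) - p(\zeta)| \leqq
C_p\,\|J_\zeta\|\bigl(|\zeta| + \|J_\zeta\|^{1/2}\bigr)^{d-2}.
$$
For $p(\zeta) = |\zeta|^2$ the difference is exactly
$\frac12\operatorname{tr}|J_\zeta|$.
\end{proposition}

\pf A $K$--translate of a peak function is a peak function, so there is one,
$F = e_\zeta h$, with $\varphi_F = \varphi$ and $\zeta_F = \zeta$. Put
$\psi = e^{-i\zeta}F$. Then $\psi(0) = 1$ and $d\psi_0 = 0$. If $J_\zeta = 0$ then
$\psi = 1$. Otherwise the harmonic function $h$ is bounded by $e^{1/4}$ on the ball of
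radius $\|J_\zeta\|^{-1/2}$. In both cases
$|\partial^a\psi(0)| \leqq C_a\|J_\zeta\|^{|a|/2}$. The estimate now follows from
Leibniz' formula
$$
\chi_\varphi(D_p) = p(\zeta) + \sum_{2\leqq|a|\leqq d}\frac{1}{a!}\,
(\partial^ap)(\zeta)\,(-i\partial)^a\psi(0).
$$
The last assertion is (\ref{trace}).
\epf

\begin{remark} {\rm
In Theorem \ref{nil} the variety $\Sigma$ is isomorphic to $\gn_\C^*//K_\C$ when $N$
is abelian. It is also so when the $K$--invariant polynomials on $\gn^*$ form a
polynomial algebra, as one sees by lifting free generators to $\cD(G,K)$. That it
always is so would be a case of Duflo's conjecture (see \cite{Ry}), and we do not
prove that. Nor do we describe $P(G,K)$ when $\gs \ne 0$. There Theorem
\ref{complex} still applies, but $P(G,K)$ can include complementary series.}
\end{remark}

\begin{thebibliography}{ADR2}

\bibitem[ADR1]{ADR1} F. Astengo, B. Di Blasio and F. Ricci, Paley--Wiener theorems
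for the $U(n)$--spherical transform on the Heisenberg group, arXiv:1303.0997.

\bibitem[ADR2]{ADR2} F. Astengo, B. Di Blasio and F. Ricci, On the Schwartz
correspondence for Gelfand pairs of polynomial growth, arXiv:2101.05378.

\bibitem[BJR]{BJR} C. Benson, J. Jenkins and G. Ratcliff, On Gelfand pairs
associated with solvable Lie groups, Trans. Amer. Math. Soc. {\bf 321} (1990),
85--116.

\bibitem[BR1]{BR1} C. Benson and G. Ratcliff, The space of bounded spherical
functions on the free 2--step nilpotent Lie group, Transform. Groups {\bf 13}
(2008), 243--281.

\bibitem[BR2]{BR2} C. Benson and G. Ratcliff, Geometric models for the spectra of
certain Gelfand pairs associated with Heisenberg groups, Ann. Mat. Pura Appl.
{\bf 192} (2013).

\bibitem[BR3]{BR3} C. Benson and G. Ratcliff, Spaces of bounded spherical functions
on Heisenberg groups, Parts I and II, Ann. Mat. Pura Appl. {\bf 194} (2015).

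\bibitem[BR4]{BR4} C. Benson and G. Ratcliff, Spaces of bounded spherical functions
for irreducible nilpotent Gelfand pairs, Part I, J. Lie Theory {\bf 30} (2020),
779--810; Part II, J. Lie Theory {\bf 31} (2021), 367--392.

\bibitem[Br]{Br} M. Brion, Sur l'image de l'application moment, Lecture Notes in
Math. {\bf 1296}, Springer, 1987, 177--192.

\bibitem[EGL]{EGL} M. Elloumi, J.-K. G\"unther and J. Ludwig, On the dual topology of
the groups $U(n)\ltimes\mathbb{H}_n$, arXiv:1702.03747.

\bibitem[FR]{FR} F. Ferrari Ruffino, The topology of the spectrum for Gelfand pairs
on Lie groups, arXiv:0706.0708.

\bibitem[Fr]{Fr} H. Friedlander, W. Grodzicki, W. Johnson, G. Ratcliff, A. Romanov,
B. Strasser and B. Wessel, An orbit model for the spectra of nilpotent Gelfand
pairs, arXiv:1803.09787.

\bibitem[He]{He} S. Helgason, Groups and Geometric Analysis, Academic Press, 1984.

\bibitem[Kl]{Kl} M. Klimek, Pluripotential Theory, Oxford Univ. Press, 1991.

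\bibitem[Li]{Li} R. L. Lipsman, Orbit theory and harmonic analysis on Lie groups with
co--compact nilradical, J. Math. Pures Appl. {\bf 59} (1980), 337--374.

\bibitem[Ry]{Ry} L. G. Rybnikov, Structure of the center of the algebra of invariant
differential operators on certain Riemannian homogeneous spaces, Transform. Groups
{\bf 9} (2004), 381--397.

\bibitem[Vi]{Vi} E. B. Vinberg, Commutative homogeneous spaces and co--isotropic
symplectic actions, Russian Math. Surveys {\bf 56} (2001), 1--60.

\bibitem[Wa]{Wa} N. R. Wallach, Real Reductive Groups I, Academic Press, 1988.

\bibitem[W1]{W1} J. A. Wolf, Spherical functions on Euclidean space, J. Funct. Anal.
{\bf 239} (2006), 127--136.

\bibitem[W2]{W2} J. A. Wolf, Harmonic Analysis on Commutative Spaces, Math. Surveys
and Monographs {\bf 142}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
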